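\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Isomorphism of stationary AF algebras]{Non-stationarity and decidability of isomorphism for stationary AF algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that isomorphism and stable isomorphism are decidable for the AF algebras of arbitrary stationary Bratteli diagrams. The incidence matrices may be reducible, periodic or singular. We also determine when a primitive matrix is fixed by its AF algebra up to shift equivalence of powers. This happens for four explicit types of spectrum. In every other case, infinitely many matrices, no two of which have shift equivalent powers, define the same algebra.
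\end{abstract}

\maketitle

This paper takes up two problems of Bratteli, J\o rgensen, Kim and Roush \cite{BJKR00}. They call two square matrices $J,K$ over the nonnegative integers \emph{$C^*$-equivalent} if the stationary Bratteli diagrams of $J$ and $K$ define stably isomorphic AF algebras. Their first problem is whether this forces a power of $J$ to be shift equivalent to a power of $K$, and they give several pairs for which it does not. Their second problem is to recognize $C^*$-equivalence. For primitive nonsingular matrices they give criteria in \cite[Theorems 6, 7 and 10]{BJKR00}; see also \cite{SV00}. In the sequel \cite{BJKR01} they prove that $C^*$-equivalence of primitive matrices, singular or not, is decidable. That theorem concerns stable isomorphism of simple algebras, and it is the strongest result on the second problem that we know of.

We settle the first problem for each primitive matrix $J\neq(1)$. By Theorem~\ref{dichotomy}, the $C^*$-equivalence class of $J$ splits into either one or infinitely many classes under shift equivalence of powers, and the characteristic polynomial tells which. For the second problem we remove the hypotheses on the matrices. Theorem~\ref{criterion} describes the isomorphisms between any two stationary dimension groups. Theorem~\ref{decide}, our main result, gives an algorithm which decides whether there is one. The isomorphism may also be required to match given elements, such as order units, and to intertwine given endomorphisms. These results bear on the following neighbouring work.

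\smallskip
-- Shift equivalence. Kim and Roush \cite{KR88} proved it decidable. Theorem~\ref{decide} contains both their theorem and that of \cite{BJKR01}, and it also decides the unital shift equivalence of \cite{BR25}. From \cite{KR88} and \cite{BJKR01} we take the plan of first solving the linear conditions over $\Q$ and then treating what remains as an arithmetic problem.

-- Finitely generated invariants. Boyle and Steinberg \cite{BS18} applied the algorithms of Grunewald and Segal \cite{GS80} to decide isomorphism of unital graph $C^*$-algebras and of diagrams of finitely generated abelian groups. We use \cite{GS80} as well, but our groups are ordered and usually not finitely generated.

-- Solenoids. For the unordered groups defined by nonsingular integer matrices, Sabitova \cite{Sab25} computes the set of all isomorphisms when the characteristic polynomial is irreducible and satisfies a coprimality condition.

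-- Substitution systems. Durand and Leroy \cite[\S10.6]{DL18} note the relevance of \cite{BJKR01} to strong orbit equivalence, and ask whether orbit equivalence of minimal substitution subshifts is decidable. For primitive substitutions a positive answer is a short by-product of our lemmas; see Corollary~\ref{applications}.
\smallskip

Some restriction on the diagrams is needed, since the isomorphism problem for computably presented AF algebras is $\Sigma^1_1$-complete already in the commutative case \cite{EGM26}. We obtain no bound on the running time of our algorithm.

\medskip
We begin with notation and standard facts, for which see \cite[\S7.5]{LM95}. Let $J$ be an $N\times N$ matrix over the nonnegative integers, acting on columns. Put
\[
V=J^N\Q^N,\qquad L=V\cap\Z^N,\qquad d=|\det(J|_V)|,
\]
and let $\pi$ be the projection of $\Q^N$ onto $V$ along $\ker J^N$. It is a polynomial in $J$, and $J^n\pi=J^n$ for $n\ge N$. The restriction of $J$ to $V$ is invertible, and we denote it by $J$ too. Set
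\begin{equation}\label{G}
G=\bigcup_{n\ge0}J^{-n}L,\qquad
C=\{v\in V\mid J^nv\ge0\text{ for some }n\ge 0\}.
\end{equation}
The maps $v\mapsto J^{-n}\pi v$ identify the ordered inductive limit of $\Z^N\xrightarrow{J}\Z^N\xrightarrow{J}\cdots$ with $(G,G\cap C)$. This is the \emph{dimension group} of $J$. Replacing $J$ by a power changes none of $V,L,\pi,G,C$. The objects attached to a second matrix $K$ are written $V',L',G'$, and so on. The order isomorphisms $G\to G'$ are the restrictions of the linear bijections $T\colon V\to V'$ with $TG=G'$ and $TC=C'$.

By Elliott's theorem \cite{Ell76}, $J$ and $K$ are $C^*$-equivalent if and only if such a $T$ exists. Suppose that the diagrams have unital connecting maps and begin with matrix algebras whose sizes form the vectors $u,u'$. Then the AF algebras themselves are isomorphic if and only if $T$ can be chosen with $T\pi u=\pi'u'$. The matrices are \emph{shift equivalent} if there are nonnegative integer matrices $A,B$ and $k\ge1$ with
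\[
AJ=KA,\qquad JB=BK,\qquad BA=J^k,\qquad AB=K^k.
\]
By Krieger's theorem \cite{Kri80}, this holds if and only if $T$ can be chosen with $TJ=KT$.

A \emph{lattice} in a finite dimensional rational vector space $W$ is a finitely generated subgroup which spans $W$. For a prime $p$ and a subgroup $A\subseteq W$, let $A_p=A\otimes\Z_p$ be the $\Z_p$-span of $A$ in $W_p=W\otimes\Q_p$. If $A$ spans $W$, then
\begin{equation}\label{local}
A=\{v\in W\mid v\in A_p\text{ for all }p\}.
\end{equation}
Indeed, this is clear for lattices. In general, take $v$ in the right side and a lattice $X\subseteq A$. Then $v\in X_p$ for almost all $p$, and for all $p$ after adjoining finitely many elements of $A$ to $X$.

The following lemma is a form of the $p$-adic analysis in \cite[Theorem 7]{BJKR00} and \cite{BJKR01}.

\begin{lemma}\label{padic}
Let $D_p=\{v\in V_p\mid J^nv\to0\}$. Then $G_p=L_p+D_p$, and $D_p$ is the largest $\Q_p$-subspace of $G_p$. The quotient $G_p/D_p$ is a $\Z_p$-lattice in $V_p/D_p$. If $p\nmid d$, then $D_p=0$.
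\end{lemma}

\begin{proof}
By Hensel's lemma, the characteristic polynomial of $J|_V$ factors over $\Z_p$ into two monic polynomials, one congruent to a power of $t$ modulo $p$ and one whose constant term is a unit. The first is $1$ if $p\nmid d$. The factors generate the unit ideal, so $L_p=(L_p\cap D_p)\oplus U$ with $JU=U$. Hence $G_p=\bigcup_nJ^{-n}L_p=D_p\oplus U$.
\end{proof}

We turn to the first problem. Until the end of the proof of Theorem~\ref{dichotomy}, $J$ is primitive with Perron eigenvalue $\lambda>1$. Let $\tau$ and $w$ be positive row and column eigenvectors with entries in $\Q(\lambda)$ and $\tau w=1$. Then
\[
\lambda^{-n}J^n\to w\tau,\qquad \tau\pi=\tau,\qquad C=\{0\}\cup\{v\in V\mid\tau v>0\}.
\]
Let $E$ be the algebra of all $x\in\End_\Q(V)$ such that $xD_p\subseteq D_p$ for all $p$ and $\tau x=\chi(x)\tau$ on $V$ for some real number $\chi(x)$. The map $\chi\colon E\to\Q(\lambda)$ is an algebra homomorphism. By Lemma~\ref{padic}, the group of order automorphisms of $G$ is
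\[
\Gamma=\{x\in E^\times\mid xG=G,\ \chi(x)>0\}.
\]

\begin{lemma}\label{power}
Let $x\in E^\times$ with $\chi(x)>0$. Suppose that for every $p$ the eigenvalues of $x$ on $V_p/D_p$ have $p$-adic absolute value $1$. Then a positive power of $x$ lies in $\Gamma$.
\end{lemma}

\begin{proof}
For almost all $p$, $x$ maps the lattice $U=G_p/D_p$ onto itself. For each other $p$, the positive and negative powers of $x$ are bounded on $V_p/D_p$ by the Cayley--Hamilton theorem. So the lattices $x^nU$ all lie between $p^aU$ and $p^{-a}U$ for some $a$, and there are finitely many of them. Thus some power of $x$ maps every $G_p$ onto itself. Apply \eqref{local}.
\end{proof}

Call $g\in\Gamma$ \emph{realizable} if $g^n\to0$ on every $D_p$ and the $N\times N$ matrix $g\pi$ has strictly positive integer entries. Write $g\sim h$ if a positive power of $g$ is conjugate in $\Gamma$ to a positive power of $h$. These notions are unchanged when $J$ is replaced by a power.

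\begin{lemma}\label{realize}
If $g$ is realizable, then $K=g\pi$ has the same $V,\pi,G,C$ as $J$. If $g,h$ are realizable, then $g\pi$ and $h\pi$ have shift equivalent powers if and only if $g\sim h$.
\end{lemma}

\begin{proof}
Since $K^n=g^n\pi$, we have $V'=V$, $\pi'=\pi$ and $L'=L$. The powers of $g$ tend to zero on $D_p$, and $g$ maps a lattice in $V_p/D_p$ onto itself. So $D'_p=D_p$, and $G'=G$ by Lemma~\ref{padic}. As $\tau K=\chi(g)\tau$, the row $\tau$ is a Perron eigenvector of $K$, so $C'=C$. The last assertion is Krieger's theorem.
\end{proof}

We have two ways of producing realizable elements. The first conjugates $J$ by a map which is close to the identity at the real place and at the primes dividing $d$, and which makes the conjugate large at one other prime. Below, $\Q[J]$ denotes a subalgebra of $\End_\Q(V)$.

\begin{lemma}\label{noncentral}
Suppose that $\Q[J^m]=\Q[J]$ for all $m\ge1$, and that $J$ is not central in $E$. Then there are infinitely many pairwise inequivalent realizable elements.
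\end{lemma}

\begin{proof}
Take $y\in E$ with $yJ\ne Jy$. Infinitely many primes split completely in any number field, so there is a prime $q\nmid d$ such that the eigenvalues of $y$ lie in $\Q_q$. Let $\|\cdot\|$ be the operator norm on $\End(V_q)$ defined by the lattice $L_q=G_q$. It is invariant under conjugation by $\Gamma$. Put
\[
x_t=1+ty,\qquad J_t=x_tJx_t^{-1}.
\]
The rational function $t\mapsto J_t$ has derivative $yJ-Jy\neq0$ at $0$, so it has a pole. Its poles lie in $\Q_q\cup\{\infty\}$, and hence $\|J_t\|$ is unbounded on $\Q_q$.

Let $L^*=\pi\Z^N\subseteq G$. By weak approximation there are $t\in\Q$, with $x_t$ invertible and $\|J_t\|$ as large as we please, which are so close to $0$ in $\R$ and in $\Q_p$ for $p\mid d$ that
\[
x_tw>0,\qquad\chi(x_t)>0,\qquad x_tL_p=L_p,\quad x_tL^*_p=L^*_p\quad(p\mid d).
\]
Fix such a $t$. We have $\chi(J_t)=\lambda$, and $J_t$ is conjugate to $J$ on each $D_p$ and on each $V_p/D_p$. By Lemma~\ref{power}, $J_t^n\in\Gamma$ for infinitely many $n\ge N$. For these $n$ the matrix $J_t^n\pi$ is integral. Indeed, $J_t^nL_p^*=x_tJ^nL^*_p\subseteq L_p$ if $p\mid d$, and $J^n_tL^*_p\subseteq G_p=L_p$ otherwise. Moreover
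\[
\lambda^{-n}J_t^n\pi\longrightarrow\chi(x_t)^{-1}(x_tw)\tau,
\]
which is strictly positive. So some power $g_t$ of $J_t$ is realizable.

Suppose $g_t\sim g_s$. Then $J_t^m=\gamma J_s^n\gamma^{-1}$ with $\gamma\in\Gamma$ and $m,n\geq1$, and applying $\chi$ gives $m=n$. Since $J$ is a rational polynomial in $J^m$, it follows that $J_t=\gamma J_s\gamma^{-1}$. Hence $\|J_t\|=\|J_s\|$. As these norms take infinitely many values, the lemma follows.
\end{proof}

The second way multiplies a high power of $J$ by a commuting automorphism, as is done in the example of \cite[Proposition 8]{BJKR00}.

\begin{lemma}\label{central}
Suppose that $J$ is central in $E$, and that some $g\in\Gamma$ has no positive power in the cyclic group $\langle J\rangle$. Then there are infinitely many pairwise inequivalent realizable elements.
\end{lemma}

\begin{proof}
Write $\chi(g)=\lambda^c$. If $c=a/b$ is rational, with $b\geq1$, replace $g$ by $g^bJ^{-a}$. So we may assume that $c$ is irrational or zero.

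The elements $g_k=J^kg$ are realizable for all large $k$. Indeed, $g_k\pi$ is eventually integral, because $g\pi\Z^N$ is a finitely generated subgroup of $G$. It is eventually positive, because $\lambda^{-k}g_k\pi\to\chi(g)w\tau$. Finally, $g_k$ eventually has norm less than $1$ on each of the finitely many nonzero $D_p$.

Suppose $g_k^m=\gamma g_l^n\gamma^{-1}$ with $\gamma\in\Gamma$ and $m,n\ge1$. Then $m(k+c)=n(l+c)$. If $c$ is irrational, this gives $k=l$, and we are done. If $c=0$, we get
\begin{equation}\label{kl}
mk=nl,\qquad g^m=\gamma g^n\gamma^{-1}.
\end{equation}
We show that this is impossible when $k,l$ are distinct odd primes not dividing $d$. The group $\Gamma$ preserves the $\Z_k$-lattice $L_k$. Choose $e\ge1$ with $g^e\equiv1$ modulo $k$ on this lattice. The $k$-adic logarithm $Y=\log g^e$ is nonzero, since $g$ has infinite order. By \eqref{kl}, $mY=n\gamma Y\gamma^{-1}$. Taking operator norms gives $|m|_k=|n|_k$, which contradicts $mk=nl$.
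\end{proof}

\begin{theorem}\label{dichotomy}
Let $J\neq(1)$ be a primitive $N\times N$ matrix, and let $f(t)$ be its characteristic polynomial with all factors $t$ removed. Call $J$ exceptional if $f$ is one of the following, where $p$ is a prime and $a\ge1$:
\begin{enumerate}
\item[(a)] $t-p^a$;
\item[(b)] $(t-p^a)(t\pm1)$;
\item[(c)] an irreducible quadratic with constant term $\pm1$;
\item[(d)] an irreducible cubic with constant term $\pm1$ and only one real root.
\end{enumerate}
If $J$ is exceptional, then every primitive matrix $C^*$-equivalent to $J$ has a power which is shift equivalent to a power of $J$. If $J$ is not exceptional, then there are infinitely many strictly positive $N\times N$ integer matrices $C^*$-equivalent to $J$, no two of which have shift equivalent powers.
\end{theorem}

\begin{proof}
Put $F=\Q(\lambda)$. Let $J$ be exceptional, let $K$ be primitive, and let $T\colon G\to G'$ be an order isomorphism. Then $K\ne(1)$, because $\Gamma$ is nontrivial. So $h=T^{-1}KT\in\Gamma$ has $\chi(h)>1$, this number being the Perron eigenvalue of $K$. By Krieger's theorem it suffices to show that a positive power of $h$ is a positive power of $J$.

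Since $h$ is an automorphism of $L[1/d]$, its eigenvalue $\chi(h)\in F$ and the inverse of this eigenvalue are integral over $\Z[1/d]$. Thus $\chi(h)$ is a power of $p$ in cases (a) and (b). In cases (c) and (d) it is a unit of $F$, whose unit group has rank one. In all cases $z=h^mJ^{-n}$ has $\chi(z)=1$ for some $m,n\ge1$.

If $f$ is irreducible, the proper invariant subspace $V\cap\ker\tau$ is zero, and so $z=1$. In case (b), one eigenline of $J$ spans $D_p$ and the other is $V\cap\ker\tau$. Hence $\Gamma$ is diagonal with respect to these lines. The map $z$ is the identity on the first line. It acts on the second by a rational number which is a unit at every prime, by Lemma~\ref{padic}. So $z^2=1$, and $h^{2m}=J^{2n}$.

For the second assertion it suffices, by Lemma~\ref{realize}, to assume that the realizable elements fall into finitely many classes, and to deduce that $J$ is exceptional.

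If a power $J^k$ is exceptional, then so is $J$. In case (a) this is clear. In case (b) the second eigenvalue of $J|_V$ is a real root of unity, so $\lambda$ is an integer. In cases (c) and (d) we have $\Q(\lambda^k)=F$ by comparing degrees, and $\lambda$ is a unit. We may therefore replace $J$ by a power $J^k$ for which $\dim\Q[J^k]$ is least. Then $\Q[J^m]=\Q[J]$ for all $m$. By Lemma~\ref{noncentral}, $J$ is central in $E$. By Lemma~\ref{central}, every $x$ satisfying the hypotheses of Lemma~\ref{power} has a positive power in $\langle J\rangle$. For such $x$, therefore,
\begin{equation}\label{torsion}
\chi(x)\in\lambda^{\Q},\qquad\text{and $x$ has finite order if $\chi(x)=1$.}
\end{equation}

The minimal polynomial of $\lambda$ occurs once in $f$. Let $V=V^1\oplus V^0$ be the corresponding invariant decomposition, with $V^1\cong F$, and let $J_0=J|_{V^0}$. Then $\tau V^0=0$ and $\Q[J]=F\times\Q[J_0]\subseteq E$, and on this subalgebra $\chi$ is the first projection. Applying \eqref{torsion} to $(1,J_0)$ shows that $J_0^m=1$ for some $m\ge1$. As $\Q[J_0]=\Q[J_0^m]$, we get $J_0=\pm1$. In particular $D_p\subseteq V^1_p$ for all $p$. Now \eqref{torsion} applies to $1\oplus z$ for every unipotent map $z$ of $V^0$, so $\dim V^0\le1$.

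Let $\varepsilon\in F$ be positive and a unit at all primes of $F$ not dividing $\lambda$. The eigenvalues of $(\varepsilon,1)$ on $V_p/D_p$ are among $1$ and the numbers $\iota(\varepsilon)$, where $\iota\colon F\to\overline{\Q}_p$ is an embedding with $|\iota(\lambda)|_p=1$. They have absolute value $1$, so $\varepsilon\in\lambda^\Q$ by \eqref{torsion}. Dirichlet's theorem on $S$-units now gives
\[
r_1+r_2-1+s=1,
\]
where $F$ has $r_1\ge1$ real places, $r_2$ complex places and $s$ primes dividing $\lambda$.

If $s=1$, then $F=\Q$, and we are in case (a) or (b). If $s=0$, then $\lambda$ is a unit, and $F$ is real quadratic or is cubic with one real place. It remains to see that $V^0=0$ in this case. All $D_p$ vanish, so every linear map $V^1\to V^0$, extended by zero on $V^0$, belongs to $E$. A nonzero map of this kind does not commute with $J$, because $J|_{V^1}$ and $J_0$ have no common eigenvalue. Since $J$ is central, $V^0=0$.
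\end{proof}

In particular, every primitive matrix with at least four nonzero eigenvalues, counted with multiplicity, exhibits the non-stationarity found in \cite{BJKR00}. The matrices constructed above have the same $\pi$, $G$ and $C$ as $J$. So they even define isomorphic unital AF algebras, for any common choice of the initial matrix sizes.

\medskip
We now take up the second problem, and $J$ is again arbitrary. The order on $G$ is no longer given by one trace. It is given by finitely many, each defined on its own ideal. These traces come from the distinguished classes of the Frobenius--Victory theory \cite{Sch86}, and they correspond to the invariant measures on stationary diagrams studied in \cite{BKMS10}. Dimension groups of reducible matrices were studied earlier in \cite{Han82} and \cite{KR88}. We prove what we need directly.

The zero patterns of the powers of $J$ form a finite semigroup, which contains an idempotent. After passing to a power we may thus assume that $J$ and $J^2$ have the same zero pattern. We then call $J$ \emph{normalized}. Write $j\to i$ if $J_{ij}>0$. This relation is transitive. Call $i$ \emph{recurrent} if $i\to i$. If $j\to i$, there are arbitrarily long paths from $j$ to $i$, so
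\begin{equation}\label{through}
j\to k\to i\quad\text{for some recurrent }k.
\end{equation}
The recurrent indices fall into \emph{classes} under the relation $i\to j\to i$. Let $P$ be the set of classes, with the partial order $\alpha\ge\beta$ if $\alpha\to\beta$. The diagonal block $J_\alpha$ of a class is strictly positive. Let $\lambda_\alpha$ be its Perron eigenvalue and $w_\alpha$ a positive column eigenvector with algebraic entries.

The letter $S$ will denote a lower set of $P$, and ${\downarrow}\beta=\{\alpha\mid\alpha\le\beta\}$. Let $[S]$ be the set of $i$ such that $\alpha\to i$ for some $\alpha\in S$. It contains the classes in $S$ and meets no other class. The coordinate subspace $\Q^{[S]}$ is invariant under $J$. Put
\[
V(S)=V\cap\Q^{[S]}=\pi\Q^{[S]}.
\]
Then $J$ is bijective on $V(S)$, and $V(P)=V$ by \eqref{through}.

For $\alpha\in P$, let $S_\alpha$ be the largest lower set containing no $\gamma>\alpha$ with $\lambda_\gamma\ge\lambda_\alpha$. It contains $\alpha$. Put
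\[
\Delta(S)=\{\alpha\in S\mid S\subseteq S_\alpha\}.
\]
For $v\in\R^{[S_\alpha]}$, the restriction $(J^nv)|_\alpha$ involves only the principal submatrix of $J$ on $\{i\in[S_\alpha]\mid i\to\alpha\}$. For this submatrix $\lambda_\alpha$ is a simple eigenvalue, larger in modulus than all others, and its eigenvector is $w_\alpha$ extended by zeros. Hence
\begin{equation}\label{trace}
\lim_{n\to\infty}\lambda_\alpha^{-n}(J^nv)|_\alpha=\tau_\alpha(v)\,w_\alpha
\end{equation}
for a linear functional $\tau_\alpha$ on $\R^{[S_\alpha]}$. Its coefficients come from a row eigenvector of the submatrix, so they are computable algebraic numbers. They are nonnegative, and they are positive on $\alpha$. We have $\tau_\alpha J=\lambda_\alpha\tau_\alpha$ and $\tau_\alpha\pi=\tau_\alpha$. Consequently, for $S\subseteq S_\alpha$,
\begin{equation}\label{support}
\tau_\alpha|_{V(S)}\ne0\iff\alpha\in S.
\end{equation}

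\begin{lemma}\label{cone}
If $J$ is normalized, then $C$ is the union of the nonempty sets
\[
C(S)=\{v\in V(S)\mid\tau_\alpha(v)>0\text{ for all }\alpha\in\Delta(S)\},
\]
where $S$ runs through the lower sets of $P$.
\end{lemma}

\begin{proof}
The set $C(S)$ contains the image under $\pi$ of the indicator vector of $[S]$, and it is invariant under $J$ and $J^{-1}$.

Let $v\in C$. To show that $v$ lies in some $C(S)$, we may assume $v\ge0$. Let $S$ consist of the classes $\alpha$ with $j\to\alpha$ for some $j$ in the support of $v$. By \eqref{through}, the nonnegative vector $Jv$ has support exactly $[S]$. So $Jv\in C(S)$, and hence $v\in C(S)$.

Conversely let $v\in C(S)$, and put $v_n=J^nv$. Partition $[S]$ into blocks, namely the classes in $S$ and the single non-recurrent indices. The relation $\to$ has no cycles through distinct blocks. We show by induction along $\to$ that $v_n$ is eventually strictly positive on each block $\beta$. Assume that for $n\ge n_0$ it is strictly positive on every block $\gamma\ne\beta$ of $[S]$ with $\gamma\to\beta$.

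If $\beta$ is a non-recurrent index, then $v_{n+1}|_\beta$ is a nonempty sum of positive terms. If $\beta\in\Delta(S)$, the claim follows from \eqref{trace}. Otherwise $\beta$ is a class, and there is $\gamma\in S$ with $\gamma>\beta$ and $\lambda_\gamma\ge\lambda_\beta$. For $n\geq n_0$ we have $v_{n+1}|_\gamma\ge J_\gamma(v_n|_\gamma)$, so $v_n|_\gamma$ is at least a fixed positive multiple of $\lambda_\gamma^nw_\gamma$. The block of $J$ from $\gamma$ to $\beta$ is strictly positive. Hence there is $c>0$ with
\[
v_{n+1}|_\beta\ge J_\beta(v_n|_\beta)+c\lambda_\beta^{n+1}w_\beta\qquad(n\ge n_0).
\]
Choose $b$ with $v_{n_0}|_\beta\ge-b\lambda_\beta^{n_0}w_\beta$. Induction on $n$ gives
\[
v_n|_\beta\ge\bigl(c(n-n_0)-b\bigr)\lambda_\beta^nw_\beta,
\]
which is eventually positive.
\end{proof}

The next theorem extends the criteria of \cite{BJKR00} to all matrices. For primitive matrices, $P$ is a point, condition (2) is empty, and condition (3) says that $T$ matches the Perron row eigenvectors.

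\begin{theorem}\label{criterion}
Let $J,K$ be square nonnegative integer matrices, replaced by normalized powers. A linear bijection $T\colon V\to V'$ satisfies $TG=G'$ if and only if
\begin{enumerate}
\item[(1)] for every prime $p$, $TD_p=D'_p$, and the induced map carries $(L_p+D_p)/D_p$ onto $(L'_p+D'_p)/D'_p$.
\end{enumerate}
It satisfies $TC=C'$ if and only if there is an isomorphism of posets $\sigma\colon P\to P'$ such that
\begin{enumerate}
\item[(2)] $\sigma S_\alpha=S'_{\sigma\alpha}$ for all $\alpha$, and $TV(S)=V'(\sigma S)$ for all lower sets $S$;
\item[(3)] for every $\alpha$, $\tau'_{\sigma\alpha}T$ is a positive multiple of $\tau_\alpha$ on $V(S_\alpha)$.
\end{enumerate}
Thus $J,K$ are $C^*$-equivalent if and only if some $T$ and $\sigma$ satisfy \textup{(1)--(3)}.
\end{theorem}

\begin{proof}
The first assertion follows from Lemma~\ref{padic} and \eqref{local}. Conditions (2) and (3) give $TC(S)=C'(\sigma S)$, and so $TC=C'$ by Lemma~\ref{cone}.

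Assume that $TC=C'$. We first recover the spaces $V(S)$ from the cone. If $v\in C(S)$, then
\[
V(S)=\{u\in V\mid mv+u\in C\text{ and }mv-u\in C\text{ for some }m\ge1\}.
\]
Indeed, if $u\in V(S)$, then $mv\pm u\in C(S)$ for large $m$. If $mv\pm u\in C$, then $|J^nu|\le mJ^nv$ coordinatewise for large $n$, so $J^nu$ and $u$ lie in $V(S)$. By Lemma~\ref{cone}, $T$ therefore carries the family of spaces $V(S)$ onto the corresponding family for $K$.

A class $\alpha$ belongs to $S$ exactly when some vector in $V(S)$ is nonzero on $\alpha$; for $i\in\alpha\in S$ take $J^Ne_i$. So $S\mapsto V(S)$ preserves and reflects inclusions. Thus $T$ induces an isomorphism between the lattices of lower sets of $P$ and $P'$. The join-irreducible lower sets are the sets ${\downarrow}\beta$, so this isomorphism comes from an isomorphism $\sigma\colon P\to P'$.

Fix $S$. The functionals $\tau_\alpha$, $\alpha\in\Delta(S)$, are linearly independent on $V(S)\otimes\R$. For in a nontrivial relation we could choose $\beta$ minimal among the classes which occur, restrict to $V({\downarrow}\beta)$, and contradict \eqref{support}. These functionals are nonnegative on $C\cap V(S)$ by \eqref{trace}, and $C\cap V(S)$ contains $C(S)$. Hence the closure of $C\cap V(S)$ in $V(S)\otimes\R$ is the set where they are all nonnegative. They therefore span the extreme rays of its dual cone.

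It follows that there is a bijection $\alpha\mapsto\alpha'$ from $\Delta(S)$ to $\Delta'(\sigma S)$ such that $\tau'_{\alpha'}T$ is a positive multiple of $\tau_\alpha$ on $V(S)$. By \eqref{support}, $\alpha$ is the least $\beta\in S$ such that $\tau_\alpha$ is nonzero on $V({\downarrow}\beta)$. The same holds for $\alpha'$, so $\alpha'=\sigma\alpha$. Since $S_\alpha$ is the largest $S$ with $\alpha\in\Delta(S)$, we obtain $\sigma S_\alpha=S'_{\sigma\alpha}$. Taking $S=S_\alpha$ gives condition (3).
\end{proof}

\begin{example}
The matrices
\[
\begin{pmatrix}4&0\\1&2\end{pmatrix},\qquad
\begin{pmatrix}2&0\\1&2\end{pmatrix},\qquad
\begin{pmatrix}2&0\\1&4\end{pmatrix}
\]
all have $G=\Z[1/2]^2$, with one nontrivial order ideal. The ideal and the quotient are $\Z[1/2]$ in each case. The first two matrices give the lexicographic order, so they are $C^*$-equivalent. The third is equivalent to neither, since it is the only one whose lower class $\alpha$ has $S_\alpha=P$.

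The signs in condition (3) can conflict with the congruences in condition (1). Let
\[
J=\begin{pmatrix}11&0\\c&3\end{pmatrix},\qquad
K=\begin{pmatrix}11&0\\c'&3\end{pmatrix},\qquad c,c'\ge1.
\]
Here $D_3$ is spanned by $(0,1)^T$ and $D_{11}$ by $(8,c)^T$. Condition (1) says that
\[
T=\begin{pmatrix}s&0\\(sc'-rc)/8&r\end{pmatrix},\qquad
s\in\pm11^{\Z},\quad r\in\pm3^{\Z},\quad sc'\equiv rc\pmod{8\Z_2}.
\]
Condition (2) then holds, and condition (3) says that $r,s>0$. So $J,K$ are $C^*$-equivalent exactly when $c'\equiv c$ or $c'\equiv3c\pmod 8$. For $c=1$ and $c'=7$ the groups are isomorphic by a map which preserves the ideal, and the cones $C,C'$ are equal, but the algebras are not stably isomorphic.
\end{example}

To make Theorem~\ref{criterion} into an algorithm, we must decide whether a suitable $T$ exists. Besides routine computation in number fields, we use three known results.

\smallskip
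-- The first-order theory of the valued field $\Q_p$ is decidable, uniformly in $p$ (Ax and Kochen \cite{AK65}, Ershov \cite{Ers65}).

-- Let $\mathbf H\subseteq\GL_n$ be an algebraic group given by explicit equations over $\Q$. One can compute a finite generating set of $\mathbf H(\Z)$. Given an explicit rational representation of $\mathbf H$ over $\Q$ and two rational vectors, one can decide whether an element of $\mathbf H(\Z)$ carries the first to the second, and find it if so (Grunewald and Segal \cite[Algorithms A and B]{GS80}).

-- Let $O$ be an order in a finite dimensional semisimple $\Q$-algebra $B$, that is, a unital subring which is a lattice. An \emph{$O$-lattice} will mean a lattice $X\subseteq B$ with $XO=X$. There are finitely many $O$-lattices up to left multiplication by $B^\times$ (the Jordan--Zassenhaus theorem \cite[\S26]{Rei75}).
\smallskip

Let $A$ be a subgroup which spans a finite dimensional rational space $W$. We call $A$ \emph{effective} if we are given a lattice $X$ in $W$, a finite set of primes outside which $A_p=X_p$, and for each prime in that set a first-order formula over the valued field $\Q_p$, with rational parameters, which defines $A_p$.

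\begin{lemma}\label{effective}
The group $G$ in \eqref{G} is effective. Finite direct sums of effective groups, their images under surjective linear maps, and their intersections with subspaces are effective, and their descriptions can be computed. Membership in an effective group and equality of two effective groups are decidable.
\end{lemma}

\begin{proof}
Let $n=\dim V$. A vector $v\in V_p$ lies in $D_p$ if and only if $h(J)v=0$ for some monic $h\in\Z_p[t]$ of degree $n$ with $h\equiv t^n\pmod p$. This is a first-order condition, so $G$ is effective by Lemma~\ref{padic}. The three operations commute with $A\mapsto A_p$, because $\Z_p$ is flat over $\Z$. They can be carried out both on the given lattices and on the given formulas. By \eqref{local}, membership and equality reduce to a computation with lattices and to finitely many sentences over fields $\Q_p$.
\end{proof}

In the next two statements, $B$ is a semisimple $\Q$-algebra given by structure constants, and $O$ is a given order in $B$. We are also given finitely many unital algebra homomorphisms $\chi_\alpha\colon B\to\R$ by their values, which are algebraic, on a basis. For $y\in B^\times$ put $\sgn y=(\sgn\chi_\alpha(y))_\alpha$. The kernel $B^+$ of $\sgn$ has finite index in $B^\times$.

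\begin{lemma}\label{lattices}
Given $O$-lattices $X,Y$ and a vector of signs $\epsilon$, one can decide whether $yX=Y$ for some $y\in B^\times$ with $\sgn y=\epsilon$, and find $y$ if so.
\end{lemma}

\begin{proof}
The isomorphisms of right $O$-modules $X\to Y$ are exactly the left multiplications by elements $y\in B^\times$ with $yX=Y$. In $\Z$-bases of $X$ and $Y$, a $\Z$-basis of $O$ acts by two tuples of integer matrices. An isomorphism is an element of $\GL_n(\Z)$, $n=\dim B$, which conjugates the first tuple to the second. By \cite{GS80} we can decide whether there is one, and find one, say $y_0$.

All the others are $y_0z$, with $z$ in the group $U=\{z\in B^\times\mid zX=X\}$. This is the group of integer points of the centralizer of the first tuple, so \cite{GS80} provides generators for it. From these we compute the finite group $\sgn U$, with a preimage of each element, and check whether it contains $\epsilon\cdot\sgn y_0$.
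\end{proof}

The rings that occur for dimension groups are larger than orders. They may invert different primes in different simple factors of $B$, and only some of the primes of the centre above a given $p$. We pass from orders to these rings by a search through neighbouring lattices, in the manner of Kneser's method for quadratic forms \cite{Kne57}.

\begin{proposition}\label{principal}
Let $\Lambda$ be an effective subring of $B$ with $O\subseteq\Lambda\subseteq O[1/d]$ for a given integer $d\ge1$. Let $M$ be an effective subgroup of $B$ which is a finitely generated right $\Lambda$-module. Given $\epsilon$, one can decide whether $M=y\Lambda$ for some $y\in B^\times$ with $\sgn y=\epsilon$, and find $y$ if so.
\end{proposition}

\begin{proof}
Let $\mathcal X$ be the set of $O$-lattices $X$ with $X\Lambda=M$. If $x_1,\dots,x_n$ is a $\Z$-basis of $X$, then $X\Lambda=\sum x_i\Lambda$ is the image of $\Lambda^n$ under a surjective linear map. So membership in $\mathcal X$ is decidable by Lemma~\ref{effective}. Since $M$ is finitely generated and spans $B$, the set $\mathcal X$ is nonempty, and we find a member by enumeration.

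Call $X,Y\in\mathcal X$ \emph{neighbours} if $dX\subseteq Y$ and $dY\subseteq X$. Each member has finitely many neighbours, and we can list them. The resulting graph is connected. To see this, let $X,Y\in\mathcal X$. Then $X[1/d]=M[1/d]=Y[1/d]$, so the $O$-lattices
\[
X^{(k)}=(X+Y)\cap d^{-k}X,\qquad k=0,1,2,\dots,
\]
increase from $X$ and reach $X+Y$. They lie between $X$ and $M$, so they belong to $\mathcal X$. Also $dX^{(k+1)}\subseteq X^{(k)}$. This joins $X$ to $X+Y$, and $Y$ is joined to $X+Y$ in the same way.

Call two $O$-lattices equivalent if they lie in the same orbit of $B^+$. This relation is decidable by Lemma~\ref{lattices}, and it has finitely many classes by the Jordan--Zassenhaus theorem. Start a list with one member of $\mathcal X$. Whenever a listed lattice has a neighbour which is equivalent to no listed lattice, add that neighbour. The process stops with a finite list $\mathcal F$.

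We claim that every member of $\mathcal X$ is equivalent to a member of $\mathcal F$. Suppose that $Y\in\mathcal X$ and $Y=zX$, with $X\in\mathcal F$ and $z\in B^+$. Then $zM=zX\Lambda=Y\Lambda=M$, so $z$ acts as an automorphism of the graph $\mathcal X$. Each neighbour of $Y$ is thus equivalent to a neighbour of $X$, and hence to a member of $\mathcal F$. The claim follows by connectedness.

Finally, $M=y\Lambda$ if and only if $yO\in\mathcal X$. By the claim, there is such a $y$ with $\sgn y=\epsilon$ if and only if some member of $\mathcal F$ equals $yO$ with $\sgn y=\epsilon$. Lemma~\ref{lattices} decides this.
\end{proof}

We can now prove the main theorem. Its last step passes to the quotient by a radical, a device also used for lattices over orders in \cite{BHJ22}.

\begin{theorem}\label{decide}
There is an algorithm for the following problem. The input consists of two square nonnegative integer matrices $J,K$ of any sizes, together with finite, possibly empty, lists of elements $u_i\in G$, $u'_i\in G'$ and of linear maps $a_j\in\End_\Q(V)$, $a'_j\in\End_\Q(V')$. The algorithm decides whether there is an order isomorphism $T\colon G\to G'$ with
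\[
Tu_i=u_i',\qquad Ta_j=a_j'T\qquad\text{for all }i,j,
\]
and it produces one if there is.
\end{theorem}

\begin{proof}
First we remove the elements $u_i$. Replace $J,K$ by $J\oplus(1)$ and $K\oplus(1)$, whose dimension groups are the ordered direct sums $G\oplus\Z$ and $G'\oplus\Z$. Extend the maps $a_j$ by zero, and add to their list the maps $(v,t)\mapsto(0,t)$ and $(v,t)\mapsto(tu_i,0)$. Do the same for $K$. An order isomorphism which intertwines the first of the new maps has the form $T\oplus1$. It intertwines the others exactly when $Tu_i=u_i'$. So we may assume that there are no $u_i$, and that $V\neq0$.

Next we solve the linear conditions. Replace $J,K$ by normalized powers, keeping the $a_j$ and $a'_j$. The dimension of $D_p$ is the multiplicity of the root $0$ of the characteristic polynomial of $J|_V$ modulo $p$. If $\dim D_p\ne\dim D'_p$ for some $p\mid dd'$, the answer is no. Otherwise, by Theorem~\ref{criterion}, it suffices to treat in turn each of the finitely many isomorphisms $\sigma\colon P\to P'$ such that $\sigma S_\alpha=S'_{\sigma\alpha}$ for all $\alpha$ and $\dim V(S)=\dim V'(\sigma S)$ for all $S$.

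Fix $\sigma$. Let $H$ be the space of linear maps $T\colon V\to V'$ such that
\begin{equation}\label{linear}
\begin{gathered}
TD_p\subseteq D'_p,\qquad TV(S)\subseteq V'(\sigma S),\qquad Ta_j=a'_jT,\\
\tau'_{\sigma\alpha}T=\chi_\alpha(T)\,\tau_\alpha\ \text{ on }V(S_\alpha)\text{ for some }\chi_\alpha(T)\in\R,
\end{gathered}
\end{equation}
for all $p,S,j,\alpha$. We can compute $H$. The first condition matters only for $p\mid d$. Let $F$ be a splitting field of both characteristic polynomials, and let $\mathfrak p$ be a prime of $F$ over $p$. Then $D_p\otimes_{\Q_p} F_{\mathfrak p}$ is spanned by the generalized eigenspaces of $J$ in $V\otimes F$ for the eigenvalues in $\mathfrak p$, and likewise for $K$. So the first condition is a system of linear equations on $T$ with algebraic coefficients. The same is true of the other conditions. Expanding the coefficients in a $\Q$-basis of a number field gives linear equations over $\Q$.

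If the determinant vanishes identically on $H$, discard $\sigma$. Otherwise choose a bijection $T_0\in H$. By equality of dimensions, the inclusions in \eqref{linear} are equalities for every bijection in $H$, and $\chi_\alpha(T_0)\ne0$ by \eqref{support}. Let $E\subseteq\End_\Q(V)$ be defined by \eqref{linear} with the data of $J$ on both sides and with $\sigma$ the identity. It is a unital algebra, the $\chi_\alpha\colon E\to\R$ are algebra homomorphisms, and $H=T_0E$. Put
\[
\widetilde G=T_0^{-1}G',\qquad\epsilon=(\sgn\chi_\alpha(T_0))_\alpha.
\]
By Theorem~\ref{criterion}, the maps we seek which induce $\sigma$ are the maps $T_0x$ with
\begin{equation}\label{goal}
x\in E^\times,\qquad xG=\widetilde G,\qquad(\sgn\chi_\alpha(x))_\alpha=\epsilon.
\end{equation}

To decide whether \eqref{goal} has a solution, put
\[
\Lambda=\{x\in E\mid xG\subseteq G\},\qquad M=\{x\in E\mid xG\subseteq\widetilde G\}.
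\]
For $x\in E$ we have $xD_p\subseteq D_p\subseteq\widetilde G_p$. So, by Lemma~\ref{padic} and \eqref{local}, $x\in M$ if and only if $xL\subseteq\widetilde G$. Evaluation on a basis of $L$ embeds $E$ in $V^n$, $n=\dim V$, and identifies $M$ with $E\cap\widetilde G^n$. Hence $M$ is effective, and in the same way so is $\Lambda$. The order $O=\{x\in E\mid xL\subseteq L\}$ satisfies $O\subseteq\Lambda\subseteq O[1/d]$, because $L\subseteq G\subseteq L[1/d]$.

Choose an integer $c\ge1$ with $cL\subseteq T_0^{-1}L'$ and $cT_0^{-1}L'\subseteq L$. Lemma~\ref{padic} gives $cG\subseteq\widetilde G$ and $c\widetilde G\subseteq G$, so $c\Lambda\subseteq M\subseteq c^{-1}\Lambda$. The group $\Lambda$ is torsion-free of finite rank, so $c^{-1}\Lambda/c\Lambda$ is finite. Thus $M$ is a finitely generated right $\Lambda$-module.

Let $R$ be the Jacobson radical of $E$. It is the kernel of the form $\operatorname{tr}(xy)$ on $E$, so we can compute it. Denote images in the semisimple algebra $B=E/R$ by a bar. The $\chi_\alpha$ vanish on nilpotent elements, so they are defined on $B$. The groups $\overline\Lambda$ and $\overline M$ are effective by Lemma~\ref{effective}. Use Proposition~\ref{principal}, with the order $\overline O$, to decide whether
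\[
\overline M=y\overline\Lambda\quad\text{for some }y\in B^\times\text{ with }\sgn y=\epsilon.
\]
A solution $x_0$ of \eqref{goal} satisfies $M=x_0\Lambda$. So if there is no such $y$, we discard $\sigma$. If there is one, find by enumeration an $x\in M$ with $\overline x=y$. It is invertible and has the required signs. Test whether $xG=\widetilde G$, using Lemma~\ref{effective}. If so, output $T_0x$. If not, discard $\sigma$. If every $\sigma$ is discarded, the answer is no.

It remains to justify the last discarding. Suppose that \eqref{goal} has a solution $x_0$. Then $x=x_0z$ with $z\in\Lambda$, and
\[
\overline x_0\,\overline z\,\overline\Lambda=\overline M=\overline x_0\,\overline\Lambda.
\]
Hence $\overline z\,\overline\Lambda=\overline\Lambda$, and there is $z'\in\Lambda$ with $zz'=1-r$, where $r\in\Lambda\cap R$. As $r$ is nilpotent, $1-r$ is a unit of $\Lambda$. Therefore $G=zz'G\subseteq zG\subseteq G$, and $xG=x_0G=\widetilde G$. So $x$ passes the test whenever a solution exists.
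\end{proof}

\begin{corollary}\label{applications}
The following relations are decidable:
\begin{enumerate}
\item[(1)] $C^*$-equivalence of arbitrary square nonnegative integer matrices;
\item[(2)] isomorphism of unital AF algebras given by eventually periodic Bratteli diagrams with unital connecting maps;
\item[(3)] unital shift equivalence;
\item[(4)] strong orbit equivalence, and orbit equivalence, of the subshifts of aperiodic primitive substitutions.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (1) is Theorem~\ref{decide} with empty lists. For (2), drop the initial levels, recording the matrix sizes reached, and telescope to make the diagrams stationary. Then use the classes of the identities as $u_1,u_1'$. Unital shift equivalence amounts to an order isomorphism which matches the standard order units and the shift automorphisms \cite{BR25}, so (3) is the case of one element and one map.

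For (4), one can compute from the substitution a primitive matrix and an order unit $u$ which present the ordered group $K^0$ of the subshift \cite{DHS99}. By \cite{GPS95}, this unital ordered group is a complete invariant for strong orbit equivalence, so Theorem~\ref{decide} applies. By the same paper, its quotient by the infinitesimals is a complete invariant for orbit equivalence. If the Perron row eigenvector is scaled so that $\tau u=1$, this quotient is $\tau(G)\subseteq\R$ with order unit $1$. Two such subgroups of $\R$ are isomorphic as unital ordered groups if and only if they are equal. Now $\tau$ maps $V$ onto $\Q(\lambda)$, so $\tau(G)$ is an effective subgroup of $\Q(\lambda)$. We check that the two subfields of $\R$ coincide, and then compare the groups by Lemma~\ref{effective}.
\end{proof}

\end{document}
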